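\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gr}{\mathsf{Gr}\,}
\newcommand{\Tors}{\mathsf{Tors}\,}
\newcommand{\Proj}{\mathsf{Proj}\,}
\newcommand{\coh}{\mathsf{coh}\,}
\newcommand{\cohproj}{\mathsf{cohproj}\,}
\newcommand{\Qcoh}{\mathsf{Qcoh}\,}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sQ}{\mathsf{Q}}
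\newcommand{\el}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Snc}{\mathbb{S}^{nc}}
\newcommand{\Pnc}{\mathbb{P}^{nc}}

\numberwithin{equation}{section}

\begin{document}

\title[Noncommutative $\PP^1$-bundles over an arbitrary base]{A characterization of noncommutative $\PP^{1}$-bundles over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 14A22; Secondary 16S38, 18E10}

\begin{abstract}
We characterize nondegenerate noncommutative $\PP^1$-bundles over arbitrary base categories. They are the categories generated by a sequence of abelian subcategories whose consecutive members have no backward $\Hom$ or $\Ext^1$ and are linked by Euler sequences. Over smooth quasi-projective varieties this characterizes Van den Bergh's bundles, among them the noncommutative ruled surfaces. Over division rings it reduces Nyman's nine axioms for a noncommutative projective line to four, none of which can be omitted, and it applies to every admissible bimodule.
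\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A field $k$ is fixed. Categories and functors are $k$-linear, bimodules are $k$-central, and $\Ext^1$ is taken in the sense of Yoneda.

\subsection{Motivation}
To a bimodule $M$ which is {\it admissible}, meaning that all of its iterated duals $M^{i*}$ are finite and projective on both sides, Van den Bergh \cite{vdb} attached a $\ZZ$-algebra $\Snc(M)$, its noncommutative symmetric algebra. The graded modules over this algebra, modulo torsion, form a noncommutative $\PP^1$-bundle. Bimodules of rank two over smooth curves give the noncommutative ruled surfaces. Bimodules over division rings give the noncommutative projective lines $\Pnc(M)=\cohproj\Snc(M)$. One would like to recognize these categories without being handed the bimodule.

For lines this was done by Nyman \cite[Theorem 4.2]{nyman}. He calls a sequence of objects a helix if it satisfies nine axioms. He proves that an abelian category has a helix if and only if it is equivalent to $\Pnc(M)$, where $M$ is 2-periodic, $M$ is not of type $(1,1)$, $(1,2)$ or $(1,3)$, and $\Snc(M)$ is coherent. Chan and Nyman \cite{cnrep} showed that coherence is automatic when $M\cong M^{**}$, and in \cite{cnmor} they used a weaker notion of helix to construct morphisms to lines. Characterizations of quantum projective spaces were given by Mori and Ueyama \cite{mu}, over a finite-dimensional algebra, and by Mori and Nyman \cite{mn}, for $\ZZ$-algebras over $k$. Both assume a Serre functor and an ample full geometric helix in the derived category.

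In these results the base is artinian, so they say nothing about a ruled surface over its base curve. In that setting, Chan and Nyman \cite{cnmori} approach the recognition problem through Mori contractions, and Rains \cite{rains} compares noncommutative surfaces by means of semiorthogonal decompositions and $t$-structures.

In this paper we give necessary and sufficient conditions over an arbitrary base. They involve no ampleness, no Serre functor and no finiteness of $\Hom$ spaces.

\subsection{The main theorem over division rings}
The complete statement is Theorem \ref{thm.main}. We first describe what it gives for lines. For a sequence $(\el_i)_{i\in\ZZ}$ of objects in an abelian category $\sC$, consider the following conditions, the first three being imposed for all $i$.
\begin{itemize}
\item[(L1)] $\End\el_i$ is a division ring.
\item[(L2)] $\Hom(\el_{i+1},\el_i)=0$ and $\Ext^1(\el_{i+1},\el_i)=0$.
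\item[(L3)] For some integer $n_i$ there is an exact sequence
$$0\to\el_i\to\el_{i+1}^{n_i}\to\el_{i+2}\to0.$$
\item[(L4)] Every object of $\sC$ is a quotient of a finite direct sum of terms of the sequence.
\end{itemize}
Let $H$ be the $\ZZ$-algebra with $H_{ij}=\Hom(\el_{-j},\el_{-i})$.

\begin{theorem}\label{thm.lines}
Let $\sC$ be a nonzero abelian category.
\begin{enumerate}
\item If a sequence satisfies {\rm (L1)--(L3)}, then $H_{01}$ is admissible and $\Snc(H_{01})\cong H$.
\item $\sC$ has a sequence satisfying {\rm (L1)--(L4)} if and only if $\sC\equiv\Pnc(M)$ for an admissible bimodule $M$ over a pair of division rings.
\item Such a sequence is unique up to isomorphism and a shift of indices. Hence two nonzero lines $\Pnc(M)$ and $\Pnc(M')$ are equivalent if and only if $M'\cong M^{j*}$ for some $j$, along $k$-algebra isomorphisms of the division rings.
\end{enumerate}
\end{theorem}

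Part (2) needs no coherence hypothesis, since $\Snc(M)$ is coherent for every such $M$. Conditions (L1)--(L3) are contained in the first four axioms of \cite{nyman}. There, five axioms give a homomorphism $\Snc(H_{01})\to H$, six make it surjective, and seven make it bijective. Section \ref{sec.sharp} shows that (2) fails if any one of (L1)--(L4), or either half of (L2), is dropped. Part (3) extends classification results of \cite{arith} and \cite{witt} for noetherian lines.

\subsection{The main theorem over varieties}
Over a general base, the object $\el_i$ is replaced by an abelian subcategory $\sL_i$. For a commutative $\PP^1$-bundle $f$, it consists of the sheaves $f^*\cG\otimes\cO(i)$. A {\it relative helix} is a sequence of such subcategories satisfying the analogues of (L2) and (L3); see Definition \ref{def.helix}. The bimodule is replaced by a functor $F$ with an infinite chain of adjoints. Theorem \ref{thm.main} says that the Grothendieck categories generated by a relative helix are exactly the bundles $\Proj F$ with $F$ nondegenerate, and it gives the same description of the categories $\cohproj F$. Here is the geometric case.

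\begin{theorem}\label{thm.varieties}
Let $X$, $Y$ and $Y'$ be smooth connected quasi-projective $k$-schemes of the same dimension.
\begin{enumerate}
\item A Grothendieck category has a generating relative helix with $\sL_0\equiv\Qcoh X$ and $\sL_{-1}\equiv\Qcoh Y$ if and only if it is equivalent to $\Proj\Snc(\cE)$ for a locally free $X$-$Y$ sheaf bimodule $\cE$ whose left and right ranks $m,n$ satisfy $mn\geq4$.
\item Let $\cE$ and $\cE'$ be such bimodules over $(X,Y)$ and $(X,Y')$. There is an equivalence $\Proj\Snc(\cE)\equiv\Proj\Snc(\cE')$ commuting with pullback from $X$ if and only if $\cE'\cong\cE\otimes\mathcal{T}$ for an invertible $Y$-$Y'$ sheaf bimodule $\mathcal{T}$.
\end{enumerate}
\end{theorem}

The ranks can be read off from the Euler sequences of closed points. Noncommutative ruled surfaces are the case in which $X$ and $Y$ are curves and $m=n=2$.

\subsection{Organization of the paper}
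Section \ref{sec.prelim} defines graded modules over a chain of adjoint functors, and Section \ref{sec.euler} determines when their Euler sequences are exact. The recursion used there is an abelian counterpart of the continuant complexes of \cite{dks} and \cite{ce}. The main theorem is stated in Section \ref{sec.statement}.

Sufficiency is proved in Section \ref{sec.suff}. The proof in \cite{nyman} counts dimensions and then applies Polishchuk's ampleness theorem \cite{polish}. We instead construct the equivalence as a direct limit of two-term complexes modeled on Beilinson's resolution \cite{beilinson}. Consecutive complexes differ by a mutation, as in \cite{bp}. Necessity is proved in Section \ref{sec.nec}. Section \ref{sec.app} deduces Theorems \ref{thm.lines} and \ref{thm.varieties} and discusses sharpness.

\section{Preliminaries}\label{sec.prelim}

\subsection{Admissible functors and graded modules}
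Let $\sX_0$ and $\sX_1$ be abelian categories, and put $\sX_{i+2}=\sX_i$ for all $i\in\ZZ$.

\begin{definition}
A functor $F:\sX_0\to\sX_1$ is {\it admissible} if there are functors $F_i:\sX_i\to\sX_{i+1}$, for $i\in\ZZ$, such that $F_0=F$ and $F_i$ is left adjoint to $F_{i+1}$.
\end{definition}

The $F_i$ and their adjunctions are determined by $F$ up to canonical isomorphism. Each $F_i$ is exact and preserves colimits. We write $u^\flat:x\to F_{i+1}y$ for the adjoint of $u:F_ix\to y$.

A {\it (graded) module} $N$ consists of objects $N_n\in\sX_n$ and maps $\mu_n:F_nN_n\to N_{n+1}$ such that, with $\delta_n:=\mu_n^\flat$, each
$$E_n(N):\qquad N_n\xrightarrow{\ \delta_n\ }F_{n+1}N_{n+1}\xrightarrow{\ \mu_{n+1}\ }N_{n+2}$$
is a complex. Morphisms are families of maps commuting with the $\mu_n$, or equivalently with the $\delta_n$. Modules form an abelian category $\Gr F$, in which kernels and cokernels are computed degreewise. We denote the cohomology of $E_n(N)$, from left to right, by
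$$h^0_n(N),\qquad h^1_n(N),\qquad h^2_n(N).$$
A short exact sequence of modules gives a long exact sequence of these objects. We call $N$ {\it closed} if $h^0_n(N)=h^1_n(N)=0$ for all $n$. We call it {\it left} (resp.\ {\it right}) {\it bounded} if $N_n=0$ for $n\ll0$ (resp.\ $n\gg0$).

Suppose $F=-\otimes M$ for an admissible bimodule or a locally free sheaf bimodule $M$, so that $F_i=-\otimes M^{i*}$. The algebra $S=\Snc(M)$ is generated by the $S_{i,i+1}=M^{i*}$, and its relations are the images of the units of adjunction in $M^{i*}\otimes M^{i+1*}$. The identity $\mu_{i+1}\delta_i=0$ says that these relations act as zero. So $\Gr F$ is the category of graded right $S$-modules.

The truncation $N_{\geq l}$ is a submodule of $N$. The largest submodule $\tau_mN$ vanishing in degrees $>m$ is given by the descending recursion
\begin{equation}\label{eq.tau}
(\tau_mN)_n=\delta_n^{-1}\bigl(F_{n+1}(\tau_mN)_{n+1}\bigr)\qquad(n\leq m).
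\end{equation}

For $x\in\sX_i$, the {\it free module} $P_ix$ is zero in degrees $<i$ and is $x$ in degree $i$. It is continued upwards by taking $\mu_{n+1}$ to be the cokernel of $\delta_n$ for $n\geq i-1$. In particular $(P_ix)_{i+1}=F_ix$. A map $x\to N_i$ extends uniquely, one degree at a time, to a map $P_ix\to N$. Thus $P_i$ is left adjoint to $N\mapsto N_i$. By construction,
\begin{equation}\label{eq.free}
h^1_n(P_ix)=0\ \text{ for all }n,\qquad h^2_n(P_ix)=0\ \text{ for }n\neq i-2.
\end{equation}
For $y\in\sX_j$, the {\it cofree module} $I_jy$ is zero in degrees $>j$ and is $y$ in degree $j$. It is continued downwards by taking $\delta_n$ to be the kernel of $\mu_{n+1}$ for $n<j$. The functor $I_j$ is right adjoint to $N\mapsto N_j$. For a bimodule over rings, $(P_ix)_j=x\otimes S_{ij}$ and $(I_jy)_i=\Hom(S_{ij},y)$.

The functors $F_{-i}^{op}$ form a chain of adjoints between the categories $\sX_{-i}^{op}$, whose category of modules is $(\Gr F)^{op}$. This {\it duality} reverses degrees. It interchanges $\mu$ with $\delta$, $h^0$ with $h^2$, and free modules with cofree modules.

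\subsection{The category $\Proj F$}
Suppose $\sX_0$ and $\sX_1$ are Grothendieck categories. Then so is $\Gr F$. Put $\tau N=\bigcup_m\tau_mN$, and call $N$ {\it torsion} if $\tau N=N$.

The object $h^0_n(N)$, placed in degree $n$, is a submodule of $N$, and the top component of a nonzero right bounded submodule lies in some $h^0_n(N)$. So $\tau N=0$ if and only if all $h^0_n(N)$ vanish. Taking the union over $m$ in (\ref{eq.tau}) gives $h^0_n(N/\tau N)=0$, so $\tau(N/\tau N)=0$. It follows that the torsion modules form a localizing subcategory $\Tors F$. We set
$$\Proj F=\Gr F/\Tors F,$$
with quotient functor $\pi$. For a sheaf bimodule this is the category defined in \cite{vdb}, and $\pi P_0$ is pullback from the base.

\subsection{Graded coherence}
Now let $\sX_0$ and $\sX_1$ be arbitrary. A module is {\it finitely presented} if it is the cokernel of a map between finite direct sums of free modules.

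\begin{lemma}\label{lem.fp}
A module $N$ is finitely presented if and only if it is left bounded and $h^1_n(N)=h^2_n(N)=0$ for $n\gg0$. Such modules are closed under cokernels.
\end{lemma}

\begin{proof}
The stated condition holds for free modules. It passes to cokernels, because the cokernel of a map of right exact sequences is right exact. Conversely, a left bounded module with $h^2_n=0$ for $n\gg0$ is a quotient of a finite sum $Q$ of free modules. If also $h^1_n(N)=0$ for $n\gg0$, then the kernel of $Q\to N$ has $h^2_n=0$ for $n\gg0$, so it too is such a quotient.
\end{proof}

We call $F$ {\it coherent} if the finitely presented modules are closed under kernels. They then form an abelian category $\coh F$, which contains all bounded modules. Its quotient by the bounded modules is denoted $\cohproj F$, and the quotient functor is again denoted $\pi$. By the definition of a quotient category,
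\begin{equation}\label{eq.tails}
\Hom(\pi N,\pi N')=\varinjlim_n\Hom(N_{\geq n},N').
\end{equation}
If $M$ is an admissible bimodule over division rings and $F=-\otimes M$ acts on finite-dimensional vector spaces, then $F$ is coherent exactly when $\Snc(M)$ is, and in that case $\cohproj F=\Pnc(M)$.

\section{Euler sequences}\label{sec.euler}
In this section $F$ is an admissible functor.

\subsection{Nondegeneracy}

\begin{definition}
$F$ is {\it nondegenerate} if $(P_ix)_j\neq0$ whenever $x\neq0$ and $j\geq i$.
\end{definition}

\begin{lemma}\label{lem.socle}
Let $l\leq j$, and let $N$ be a module with $h^0_n(N)=h^1_n(N)=0$ for $l\leq n<j$. Then $(\tau_jN)_{\geq l}\cong(I_jy)_{\geq l}$, where $y=h^0_j(N)$.
\end{lemma}

\begin{proof}
Put $Y=\tau_jN$, so that $Y_j=y$. For $l\leq n<j$, the map $\delta_n$ identifies $N_n$ with $\ker\mu_{n+1}$. By (\ref{eq.tau}), it identifies $Y_n$ with $\ker\mu_{n+1}\cap F_{n+1}Y_{n+1}$. This is the recursion defining $I_jy$.
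\end{proof}

\begin{theorem}\label{thm.euler}
The following are equivalent.
\begin{itemize}
\item[(a)] $F$ is nondegenerate.
\item[(b)] $h^0_n(P_ix)=0$ for all $n$, $i$ and $x$; that is, free modules are closed.
\item[(c)] $(I_jy)_i\neq0$ whenever $y\neq0$ and $i\leq j$.
\item[(d)] $h^2_n(I_jy)=0$ for all $n$, $j$ and $y$.
\end{itemize}
\end{theorem}

\begin{proof}
Under (b), $(P_ix)_n$ embeds in $F_{n+1}(P_ix)_{n+1}$, which gives (a). Suppose (b) fails, and take the least $j$ with $y=h^0_j(P_ix)\neq0$. Then $j\geq i$. By (\ref{eq.free}) and Lemma \ref{lem.socle}, $(I_jy)_{i-1}$ embeds in $(P_ix)_{i-1}=0$, so (c) fails. Thus (c)$\Rightarrow$(b)$\Rightarrow$(a). By duality, (a)$\Rightarrow$(d)$\Rightarrow$(c).
\end{proof}

For $x\in\sX_i$, the complex of functors $\Hom(x,E_i(-))$ on $\Gr F$ is represented by a complex
\begin{equation}\label{eq.eulerfree}
P_{i+2}x\to P_{i+1}F_ix\to P_ix.
\end{equation}

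\begin{corollary}\label{cor.euler}
If $F$ is nondegenerate, then each $P_i$ is exact, and {\rm(\ref{eq.eulerfree})} is a short exact sequence in every degree other than $i$.
\end{corollary}

\begin{proof}
Consider a three-term complex of modules, each of which has $E_n$ short exact for $n\geq l$. If the complex is short exact in degrees $l$ and $l+1$, then the $3\times3$ lemma makes it short exact in all degrees $\geq l$. Applying this, with $l=i-1$, to the image under $P_i$ of a short exact sequence shows that $P_i$ is exact. For (\ref{eq.eulerfree}) take $l=i+1$. In degree $i+1$ the complex is $0\to F_ix=F_ix$, and in degree $i+2$ it is $E_i(P_ix)$.
\end{proof}

Over division rings, degenerate bimodules give nothing.

\begin{corollary}\label{cor.degenerate}
Let $M$ be an admissible bimodule over division rings such that $-\otimes M$ is degenerate. Then $S=\Snc(M)$ is coherent and $\Pnc(M)=0$.
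\end{corollary}

\begin{proof}
We have $S_{ij}=0$ for some $i<j$, so $N=I_jS_{jj}$ has $N_i=0\neq N_j$. Let $i'$ be the largest integer such that $x=\coker\mu_{i'-1}$ is nonzero. Then $i<i'\leq j$. By the dual of Lemma \ref{lem.socle}, $(P_{i'}x)_{j+1}$ is a quotient of $N_{j+1}=0$. Hence $S_{i',j+1}=0$, and so $S_{i+1,j+1}=0$, because $S$ is generated in degree one. By induction, $S_{i+r,j+r}=0$ for all $r\geq0$. Therefore every finitely generated graded $S$-module is bounded and has finite length.
\end{proof}

\subsection{Coherence and the section functor}
For bimodules over division rings with $M\cong M^{**}$, the last assertion below is due to Chan and Nyman \cite{cnrep}. We need it without that hypothesis, so we include a direct proof.

\begin{proposition}\label{prop.coherent}
A nondegenerate $F$ is coherent if and only if every finitely presented module $N$ has $h^0_n(N)=0$ for $n\gg0$. This holds if all objects of $\sX_0$ and $\sX_1$ are noetherian.
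\end{proposition}

\begin{proof}
If $F$ is coherent, write $N=Q/R$ with $Q$ a finite sum of free modules and $R$ finitely presented. Then $h^0_n(N)$ embeds in $h^1_n(R)$, which vanishes for $n\gg0$. Conversely, assume the condition, and let $f$ be a map of finitely presented modules. Its source, target and cokernel have $E_n$ short exact for $n\gg0$. Hence so do its image and kernel, and Lemma \ref{lem.fp} applies.

In the noetherian case, choose $l$ with $h^1_n(N)=0$ for $n\geq l$. Suppose $h^0_j(N)\neq0$ for some $j\geq l$. Take the least such $j$ and put $Y=\tau_jN$. By Lemma \ref{lem.socle} and Theorem \ref{thm.euler}, $Y_l\neq0$ and $h^2_n(Y)=0$ for $n\geq l$. So $N/Y$ again has $h^1_n=0$ for $n\geq l$. It agrees with $N$ in high degrees, and its component of degree $l$ is a proper quotient of $N_l$. As $N_l$ is noetherian, this step can be repeated only finitely often. We end with a module which agrees with $N$ in high degrees and has $h^0_n=0$ for all $n\geq l$.
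\end{proof}

To treat both kinds of quotient category at once, let $F$ be nondegenerate, and let $\sQ$ denote either $\Proj F$ (if the $\sX_i$ are Grothendieck) or $\cohproj F$ (if $F$ is coherent). In the second case, {\it torsion} means right bounded. In both cases a torsion module with all $h^0_n=0$ is zero.

\begin{lemma}\label{lem.omega}
There is a left exact functor $\omega:\sQ\to\Gr F$ with a natural isomorphism $\Hom(\pi N,Z)\cong\Hom(N,\omega Z)$, and it has the following properties.
\begin{enumerate}
\item Every $\omega Z$ is closed.
\item The map $N\to\omega\pi N$ has torsion kernel and cokernel, and it is an isomorphism if $N$ is closed.
\item If $f$ is an epimorphism, then $\omega f$ has torsion cokernel.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Proj F$, let $\omega$ be the right adjoint of $\pi$. Then (3) and the first half of (2) are standard \cite[Chapter III]{gabriel}. By Corollary \ref{cor.euler}, $\pi$ turns (\ref{eq.eulerfree}) into a short exact sequence. Applying $\Hom(-,Z)$ shows that $\Hom(x,E_i(\omega Z))$ is left exact for all $x$, which is (1). If $N$ is closed, then $N\to\omega\pi N$ is a monomorphism, and its cokernel $U$ satisfies $h^0_n(U)\subset h^1_n(N)=0$. As $U$ is torsion, it is zero.

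For $\cohproj F$, let $N'\in\coh F$. By Proposition \ref{prop.coherent}, there is an $l$ such that $E_n(N')$ is short exact for $n\geq l$. Let $\omega\pi N'$ agree with $N'$ in degrees $\geq l$, and continue it downwards by taking $\delta_n$ to be the kernel of $\mu_{n+1}$. This module is closed. A map from $N_{\geq n}$ to a closed module extends uniquely to $N$, by descending induction on the degree. Together with (\ref{eq.tails}), this gives the functoriality of $\omega$ and the natural isomorphism. Properties (2) and (3) are clear from the construction. Left exactness follows from $\Hom(x,(\omega Z)_n)\cong\Hom(\pi P_nx,Z)$.
\end{proof}

\section{Statement of the main theorem}\label{sec.statement}

\begin{definition}\label{def.helix}
A {\it relative helix} in an abelian category $\sC$ is a sequence $\underline{\sL}=(\sL_i)_{i\in\ZZ}$ of full subcategories, each closed under isomorphisms, finite direct sums, kernels and cokernels, such that the following hold for all $i$.
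\begin{itemize}
\item[(R1)] $\Hom(B,A)=0=\Ext^1(B,A)$ for all $A\in\sL_i$ and $B\in\sL_{i+1}$.
\item[(R2)] Every object of $\sL_i$ is the first term, and every object of $\sL_{i+2}$ is the last term, of some exact sequence
$$0\to A\to B\to A'\to0\qquad(A\in\sL_i,\ B\in\sL_{i+1},\ A'\in\sL_{i+2}).$$
\end{itemize}
It is {\it finitely generating} if every object of $\sC$ is a quotient of a finite direct sum of objects of $\bigcup_i\sL_i$. It is {\it generating} if $\sC$ is a Grothendieck category, each $\sL_i$ is closed under direct sums, and every object of $\sC$ is a quotient of a direct sum of objects of $\bigcup_i\sL_i$.
\end{definition}

\begin{theorem}\label{thm.main}
Let $\underline{\sL}$ be a relative helix in an abelian category $\sC$.
\begin{enumerate}
\item There is a functor $F:\sL_0\to\sL_{-1}$ with $\Hom(B,FA)\cong\Hom(B,A)$, naturally in $A\in\sL_0$ and $B\in\sL_{-1}$. It is admissible and nondegenerate.
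\item If $\underline{\sL}$ is generating, then the $\sL_i$ are Grothendieck categories and $\sC\equiv\Proj F$.
\item If $\underline{\sL}$ is finitely generating, then $F$ is coherent and $\sC\equiv\cohproj F$.
\item In {\rm(2)} and {\rm(3)}, $\sL_i$ corresponds to the essential image of $\pi P_{-i}$, and
$$\sL_i=\{Z\in\sC:\Hom(B,Z)=0=\Ext^1(B,Z)\text{ for all }B\in\sL_{i+1}\}.$$
Any one of the $\sL_i$ determines all the others.
\end{enumerate}
Conversely, let $F:\sX_0\to\sX_1$ be any nondegenerate admissible functor.
\begin{enumerate}
\setcounter{enumi}{4}
\item If the $\sX_i$ are Grothendieck, the essential images of the functors $\pi P_{-i}$ form a generating relative helix in $\Proj F$. If $F$ is coherent, for instance if the $\sX_i$ are noetherian, they form a finitely generating relative helix in $\cohproj F$. In both cases the $\pi P_i$ are fully faithful, and the functor given by {\rm(1)} is $F$.
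\end{enumerate}
\end{theorem}

We first show that the sequences in (R2) are functorial, and that they produce a chain of adjoints.

\begin{lemma}\label{lem.functors}
Let $\underline{\sL}$ be a relative helix, and put $\sX_0=\sL_0$ and $\sX_1=\sL_{-1}$. There are equivalences $p_i:\sX_i\to\sL_{-i}$, with $p_0$ and $p_1$ the identity, a chain of adjoints $F_i:\sX_i\to\sX_{i+1}$, and exact sequences
\begin{equation}\label{eq.euler}
0\to p_{i+2}x\xrightarrow{\ \alpha\ }p_{i+1}F_ix\xrightarrow{\ \beta\ }p_ix\to0,
\end{equation}
natural in $x\in\sX_i$. The map $\beta$ induces $\Hom(y,F_ix)\cong\Hom(p_{i+1}y,p_ix)$, and
\begin{equation}\label{eq.flat}
p_{i+1}(u)\,\alpha=\beta\,p_{i+2}(u^\flat)\qquad\text{for every }u:F_ix\to y.
\end{equation}
Moreover, $p_ix$ is a quotient of an object of $\sL_{-n}$ for every $n\geq i$, and
\begin{equation}\label{eq.back}
\Hom(p_ix,p_nz)=0\qquad\text{for }i<n.
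\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf{E}_i$ be the category of exact sequences $0\to A\to B\to A'\to0$ with terms in $\sL_{-i-2}$, $\sL_{-i-1}$ and $\sL_{-i}$ respectively. For $B_1\in\sL_{-i-1}$, (R1) and the long exact sequences show that the maps
\begin{equation}\label{eq.universal}
\Hom(B_1,B)\to\Hom(B_1,A'),\qquad\Hom(B,B_1)\to\Hom(A,B_1)
\end{equation}
are bijective. So a map between the last terms of two such sequences extends uniquely to a map of sequences, and the same holds for the first terms. By (R2), the functors $\mathsf{E}_i\to\sL_{-i}$ and $\mathsf{E}_i\to\sL_{-i-2}$ are therefore equivalences.

Starting from $p_0$ and $p_1$ and working in both directions, we obtain equivalences $\sX_i\to\mathsf{E}_i$ with last term $p_i$ and first term $p_{i+2}$. Writing the middle term as $p_{i+1}F_i$ gives (\ref{eq.euler}). Now (\ref{eq.universal}) gives natural bijections
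$$\Hom(F_ix,y)\cong\Hom(p_{i+2}x,p_{i+1}y)\cong\Hom(x,F_{i+1}y).$$
These make $F_i$ left adjoint to $F_{i+1}$, and (\ref{eq.flat}) restates their definition. Composing maps $\beta$ exhibits $p_ix$ as a quotient of an object of $\sL_{-n}$. Doing this for $n-1$ in place of $n$ and using (R1) gives (\ref{eq.back}).
\end{proof}

\section{Sufficiency of the criterion}\label{sec.suff}
We fix a relative helix in $\sC$ and keep the notation of Lemma \ref{lem.functors}, with $F=F_0$. As functors to $\sC$, the $p_i$ are exact and fully faithful.

\subsection{Beilinson complexes}
For $N\in\Gr F$, let $B_n(N)$ be the complex
$$p_{n+1}N_{n-1}\xrightarrow{\ \theta_n\ }p_nN_n,\qquad\theta_n=p_n(\mu_{n-1})\,\alpha=\beta\,p_{n+1}(\delta_{n-1}),$$
placed in degrees $-1$ and $0$. The two formulas agree by (\ref{eq.flat}). Put $K_nN=\ker\theta_n$, and let $q_n:p_nN_n\to T_nN$ be the cokernel of $\theta_n$.

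\begin{lemma}\label{lem.long}
There is an exact sequence, natural in $N$,
\begin{multline*}
0\to p_{n+1}h^0_{n-1}(N)\to K_nN\to K_{n+1}N\to p_{n+1}h^1_{n-1}(N)\\
\to T_nN\xrightarrow{\ t_n\ }T_{n+1}N\to p_{n+1}h^2_{n-1}(N)\to0,
\end{multline*}
in which $t_n$ is determined by
\begin{equation}\label{eq.transition}
t_n\,q_n\,\beta=q_{n+1}\,p_{n+1}(\mu_n).
\end{equation}
A short exact sequence $0\to N'\to N\to N''\to0$ gives an exact sequence of direct systems
$$K_nN''\to T_nN'\to T_nN\to T_nN''\to0.$$
\end{lemma}

\begin{proof}
Let $\widetilde B_n(N)$ be the complex
$$p_{n+1}N_{n-1}\oplus p_{n+2}N_n\xrightarrow{\ (p_{n+1}(\delta_{n-1}),\ \alpha)\ }p_{n+1}F_nN_n.$$
The first projection and $\beta$ define a map $\widetilde B_n(N)\to B_n(N)$. By (\ref{eq.euler}) it is an epimorphism with acyclic kernel, hence a quasi-isomorphism.

The second projection and $p_{n+1}(\mu_n)$ define a map $\widetilde B_n(N)\to B_{n+1}(N)$, because $\mu_n\delta_{n-1}=0$. Up to signs, the cone of this map contains $p_{n+1}E_{n-1}(N)$ as a subcomplex in degrees $-2,-1,0$. The quotient is the identity map of $p_{n+2}N_n$, which is acyclic. The cohomology sequence of the cone is the required sequence.

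Finally, $B_n$ and $\widetilde B_n$ are exact functors of $N$, and the two maps above are natural. They therefore commute with connecting homomorphisms, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem.hom}
Let $N$ be a module.
\begin{enumerate}
\item $\Hom(p_mz,K_nN)=0$ for $m\leq n$.
\item If $K_nN=0$, then $g\mapsto q_np_n(g)$ is a bijection $\Hom(z,N_n)\to\Hom(p_nz,T_nN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (\ref{eq.back}), as $K_nN\subset p_{n+1}N_{n-1}$. For (2), apply $\Hom(p_nz,-)$ to $0\to p_{n+1}N_{n-1}\to p_nN_n\to T_nN\to0$ and use (R1).
\end{proof}

Put $TN=\varinjlim_nT_nN$. This exists if $\sC$ is Grothendieck. It also exists if $N$ is finitely presented, because $t_n$ is then invertible for $n\gg0$.

\begin{proposition}\label{prop.free}
The functor $F$ is nondegenerate. Moreover $TP_ix\cong p_ix$, and $T$ is fully faithful on free modules. Every $A\in\sL_j$ fits into exact sequences
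\begin{align}
0\to A_{l-1}\to A_l\to A\to0&\qquad\text{for each }l\leq j,\label{eq.res}\\
0\to A\to A_l\to A_{l+1}\to0&\qquad\text{for each }l\geq j,\label{eq.cores}
\end{align}
where $A_r$ stands for some object of $\sL_r$.
\end{proposition}

\begin{proof}
Let $N=P_ix$. Then $K_iN=0$ and $T_iN=p_ix$. For $n\geq i$, (\ref{eq.free}) and Lemma \ref{lem.long} show that $K_nN\to K_{n+1}N$ is an epimorphism and that $t_n$ is invertible. Hence $K_nN=0$ and $T_nN\cong p_ix$ for all $n\geq i$. This gives (\ref{eq.res}). It also gives $h^0_{n-1}(N)=0$ for $n\geq i$, so $F$ is nondegenerate by Theorem \ref{thm.euler}.

For $n\geq i$, the map $\Hom(P_nz,N)\to\Hom(p_nz,p_ix)$ induced by $T$ is the bijection of Lemma \ref{lem.hom}(2). For $n<i$ both groups vanish. Finally, $(\sL_{-i}^{op})_{i\in\ZZ}$ is a relative helix in $\sC^{op}$, and (\ref{eq.res}) for that helix is (\ref{eq.cores}).
\end{proof}

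\subsection{Proof of Theorem \ref{thm.main}(1)--(4)}
Part (1) is contained in Lemma \ref{lem.functors} and Proposition \ref{prop.free}. Write $\sL_{l+1}^\perp$ for the class of objects $Z$ with $\Hom(B,Z)=0=\Ext^1(B,Z)$ for all $B\in\sL_{l+1}$. It contains $\sL_l$. We will twice use the following observation.
\begin{itemize}
\item[$(*)$] Let $Z\in\sL_{l+1}^\perp$ and $A\in\sL_j$. If $j>l$, then every map $A\to Z$ is zero, since $A$ is a quotient of an object of $\sL_{l+1}$. If $j\leq l$, then every map $A\to Z$ factors through the object $A_l$ in (\ref{eq.cores}).
\end{itemize}

\begin{proof}[Proof of (2)]
Each $\sL_l$ inherits exact direct limits from $\sC$. Choose a set of generators of $\sC$ in $\bigcup_j\sL_j$. By $(*)$, the corresponding objects $A_l$ generate $\sL_l$. So $\sL_l$ is a Grothendieck category. Since $p_n:\sX_n\to\sC$ preserves colimits, it has a right adjoint $\Gamma_n$, with counit $\varepsilon_n$.

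\smallskip
{\it Step 1: $T$ has a right adjoint $\Gamma$, whose values are closed.}
For $Z\in\sC$, let $\mu_n:F_n\Gamma_nZ\to\Gamma_{n+1}Z$ be adjoint to $\varepsilon_n\beta$. For $u:x\to\Gamma_nZ$ and $v:F_nx\to\Gamma_{n+1}Z$, the naturality of $\beta$ and (\ref{eq.flat}) give
$$\varepsilon_{n+1}\,p_{n+1}(\mu_nF_n(u))=\varepsilon_n\,p_n(u)\,\beta,\qquad
\varepsilon_{n+2}\,p_{n+2}(\mu_{n+1}v^\flat)=\varepsilon_{n+1}\,p_{n+1}(v)\,\alpha.$$
Thus $\Hom(x,-)$ turns the pair $(\delta_n,\mu_{n+1})$ into the left exact sequence obtained by applying $\Hom(-,Z)$ to (\ref{eq.euler}). So $\Gamma Z=(\Gamma_nZ,\mu_n)$ is a closed module.

A morphism $N\to\Gamma Z$ is the same as a family of maps $f_n:p_nN_n\to Z$ with $f_{n+1}p_{n+1}(\mu_n)=f_n\beta$. Such a family satisfies $f_{n+1}\theta_{n+1}=f_n\beta\alpha=0$. By (\ref{eq.transition}), it is therefore the same as a morphism $TN\to Z$.

\smallskip
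{\it Step 2: $T$ is exact.}
By Lemma \ref{lem.hom}(1), every map $p_mz\to K_nN$ becomes zero in $K_rN$ for $r\geq\max(m,n)$. The objects $p_mz$ generate $\sC$, so
$$\varinjlim_nK_nN=0\qquad\text{for every module }N.$$
Exactness of $T$ now follows from the last assertion of Lemma \ref{lem.long}.

If $N$ is closed, the same lemma shows that the maps $K_nN\to K_{n+1}N$ are isomorphisms and that the $t_n$ are monomorphisms. Hence
\begin{equation}\label{eq.closed}
K_nN=0\quad\text{and}\quad T_nN\subset T_{n+1}N\subset TN\qquad\text{for closed }N.
\end{equation}

\smallskip
{\it Step 3: the counit $T\Gamma Z\to Z$ is an isomorphism.}
Every map $p_nz\to Z$ factors through it, so it is an epimorphism. Let $J_n$ be the kernel of $T_n\Gamma Z\to Z$. By (\ref{eq.closed}) and Lemma \ref{lem.hom}(2), the map $\Hom(p_nz,T_n\Gamma Z)\to\Hom(p_nz,Z)$ is bijective. So no nonzero map goes from an object of $\sL_{-n}$ to $J_n$.

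Given a map $p_mz\to J_n$, take $r\geq\max(m,n)$. Then $J_n\subset J_r$, and $p_mz$ is a quotient of an object of $\sL_{-r}$, so the map is zero. Hence $J_n=0$ for all $n$, and the counit is a monomorphism.

\smallskip
{\it Step 4: $TN=0$ if and only if $N$ is torsion.}
The functor $T$ kills right bounded modules and preserves colimits, so it kills torsion modules. Suppose $TN=0$. By Step 2 and Lemma \ref{lem.omega}, $N'=\omega\pi N$ is a closed module with $TN'=0$. By (\ref{eq.closed}), each $\theta_n:p_{n+1}N'_{n-1}\to p_nN'_n$ is invertible. Its inverse is zero by (R1), so $N'=0$ and $N$ is torsion.

\smallskip
An exact functor with a fully faithful right adjoint identifies its target with the quotient of its source by its kernel \cite[Chapter III, Proposition 5]{gabriel}. So $T$ induces an equivalence $\Proj F\to\sC$.
\end{proof}

\begin{proof}[Proof of (3)]
By Lemma \ref{lem.functors}, each object of $\sC$ is a quotient of an object of $\sL_{-m}$ for all $m\gg0$. Let $N$ be finitely presented, and choose $l$ with $h^1_{n-1}(N)=0$ for $n\geq l$. By Lemma \ref{lem.long}, $K_mN$ is a quotient of $K_lN$ for $m\geq l$. For $m\gg0$ it is thus a quotient of an object of $\sL_{-m}$, so $K_mN=0$ by Lemma \ref{lem.hom}(1). Lemma \ref{lem.long} now gives $h^0_{m-1}(N)=0$ for $m\gg0$. By Proposition \ref{prop.coherent}, $F$ is coherent.

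Since $TN$ depends only on the high degrees of $N$, formula (\ref{eq.tails}) shows that $T$ induces a functor $\cohproj F\to\sC$. Let $N,N'\in\coh F$ and $\phi:TN\to TN'$. For $n\gg0$, identify $T_nN$ with $TN$ and $T_nN'$ with $TN'$. By Lemma \ref{lem.hom}(2), there is a unique $g_n:N_n\to N'_n$ with $\phi q_n=q'_np_n(g_n)$. By (\ref{eq.transition}),
$$q'_{n+1}p_{n+1}(g_{n+1}\mu_n)=\phi\,q_n\beta=q'_np_n(g_n)\beta=q'_{n+1}p_{n+1}(\mu'_nF_n(g_n)).$$
Hence $g_{n+1}\mu_n=\mu'_nF_n(g_n)$. So $\phi$ comes from a unique morphism $\pi N\to\pi N'$, and the functor is fully faithful.

Every object of $\sC$ is the cokernel of a map $p_mz\to p_ix$. By Proposition \ref{prop.free}, this map comes from a map of free modules. As $T$ is right exact on $\coh F$, the functor is essentially surjective.
\end{proof}

\begin{proof}[Proof of (4)]
The first assertion holds because $TP_i\cong p_i$. Let $Z\in\sL_{i+1}^\perp$. By $(*)$, $Z$ is a quotient of some $A\in\sL_i$. The long exact sequence shows that the kernel of $A\to Z$ lies in $\sL_{i+1}^\perp$, so it is also a quotient of an object of $\sL_i$. Thus $Z$ is the cokernel of a map in $\sL_i$, and $Z\in\sL_i$.

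So each member of the helix determines the earlier ones. By (R2) and (\ref{eq.universal}), $\sL_{i+2}$ consists of the cokernels of the universal maps from objects of $\sL_i$ to $\sL_{i+1}$. So each member determines the later ones as well.
\end{proof}

\section{Necessity of the criterion}\label{sec.nec}
Let $F$ be nondegenerate, let $\sQ$ and $\omega$ be as in Lemma \ref{lem.omega}, and put $p_i=\pi P_i$. Since free modules are closed, $\omega p_ix=P_ix$. Therefore
\begin{equation}\label{eq.sections}
\Hom(p_nz,p_ix)\cong\Hom(z,(P_ix)_n).
\end{equation}

\begin{lemma}\label{lem.ext}
Let $0\to p_ly\to Z\to p_ix\to0$ be exact in $\sQ$, with $l\leq i+1$. Then
$$0\to(P_ly)_i\to(\omega Z)_i\to x\to0$$
is exact. If the second sequence splits, so does the first.
\end{lemma}

\begin{proof}
The sequence $0\to P_ly\to\omega Z\to P_ix$ is exact. Let $N$ be the image and $U$ the cokernel of its last map. Then $U$ is torsion, and it vanishes in degrees $<i$. For $n\geq i$, the outer terms of the exact sequence
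$$h^1_n(\omega Z)\to h^1_n(N)\to h^2_n(P_ly)$$
vanish by Lemma \ref{lem.omega}(1) and (\ref{eq.free}). Since $h^0_n(P_ix)=0$, we get $h^0_n(U)\subset h^1_n(N)=0$. Hence $U=0$, which proves exactness. By adjunction, a section $x\to(\omega Z)_i$ gives a section $p_ix\to Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(5)]
The functor $p_i$ is exact by Corollary \ref{cor.euler} and fully faithful by (\ref{eq.sections}). So its essential image $\sL_{-i}$ is closed under finite sums, kernels and cokernels. In $\Proj F$ it is closed under all direct sums, because $p_i$ is a left adjoint.

Since $(P_{i+1}y)_i=0$, (R1) follows from (\ref{eq.sections}) and from Lemma \ref{lem.ext} with $l=i+1$. Applying $\pi$ to (\ref{eq.eulerfree}) gives (R2). Every module is a quotient of a sum of free modules, and the sum can be taken finite if the module is finitely presented. This gives generation. Finally, $\Hom(p_1y,p_0x)\cong\Hom(y,Fx)$ by (\ref{eq.sections}), so the functor attached to the helix is $F$.
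\end{proof}

\begin{corollary}\label{cor.overbase}
Let $F:\sX_0\to\sX_1$ and $F':\sX_0\to\sX'_1$ be nondegenerate admissible functors of Grothendieck categories. There is an equivalence $\Psi:\Proj F\to\Proj F'$ with $\Psi p_0\cong p'_0$ if and only if $F'\cong\Phi F$ for an equivalence $\Phi:\sX_1\to\sX'_1$.
\end{corollary}

\begin{proof}
Given $\Phi$, apply it to the odd components of modules. Given $\Psi$, Theorem \ref{thm.main}(4) shows that it carries $\sL_{-1}$ onto $\sL'_{-1}$. So $\Psi p_1\cong p'_1\Phi$ for an equivalence $\Phi$, and
$$\Hom(\Phi y,F'x)\cong\Hom(p'_1\Phi y,p'_0x)\cong\Hom(p_1y,p_0x)\cong\Hom(\Phi y,\Phi Fx).$$
Yoneda's lemma gives $F'\cong\Phi F$.
\end{proof}

\section{Applications}\label{sec.app}

\subsection{Noncommutative projective lines}

\begin{proof}[Proof of Theorem \ref{thm.lines}]
(1) Let $\sL_i$ consist of the finite direct sums of copies of $\el_i$. By (L1), every map in $\sL_i$ is, up to isomorphism, the direct sum of an identity map and a zero map. So $\sL_i$ is closed under kernels and cokernels, and (L2) and (L3) make $\underline{\sL}$ a relative helix.

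Put $D_0=\End\el_0$, $D_1=\End\el_{-1}$ and $D_{i+2}=D_i$, and identify $\sX_i$ with the category of finite-dimensional right $D_i$-modules. Then $p_iD_i\cong\el_{-i}$. Also $F_i=-\otimes M_i$ for a bimodule $M_i$ of finite right dimension, and $M_0=H_{01}$. Adjointness gives $M_{i+1}\cong M_i^*$. Hence $M_{i+1}$ has finite left dimension, and its left dual is $M_i$. So $H_{01}$ is admissible. By Proposition \ref{prop.free}, the functor $T$ gives bijections
$$\Snc(H_{01})_{ij}=\Hom(P_jD_j,P_iD_i)\longrightarrow\Hom(\el_{-j},\el_{-i})=H_{ij},$$
and these respect composition.

(2) For every admissible $M$, the algebra $\Snc(M)$ is coherent, by Corollary \ref{cor.degenerate} or Proposition \ref{prop.coherent}. If (L1)--(L4) hold, then $\sC\equiv\Pnc(H_{01})$ by Theorem \ref{thm.main}(3). Conversely, if $\Pnc(M)\neq0$, then $-\otimes M$ is nondegenerate by Corollary \ref{cor.degenerate}. Put $\cA_j=\pi P_jD_j$. By Theorem \ref{thm.main}(5), the sequence $(\cA_{-i})_{i\in\ZZ}$ satisfies (L1)--(L4).

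(3) Let $(\el_i)$ be any sequence in $\Pnc(M)$ satisfying (L1)--(L4). By (L4), some term $Z=\el_m$ has a nonzero map to $\cA_0$. As $Z$ is a quotient of some $\cA_n^r$, we have $\Hom(Z,\cA_j)=0$ for $j>n$. Choose $f:Z\to\cA_j$ nonzero with $j$ maximal. Put $N=\omega Z$ and $g=\omega f:N\to P_jD_j$.

Suppose $g_j=0$. We lift $g$ through the map $P':=P_{j+1}F_jD_j\to P_jD_j$, which is bijective in degree $j+1$ and surjective in higher degrees. Take the lift to be zero in degrees $\leq j$ and $g_{j+1}$ in degree $j+1$. If it is defined up to degree $n+1$, it induces a lift of $g_{n+2}$ on $\coker\delta_n$, which is a subspace of $N_{n+2}$ because $N$ is closed. Choose any lift on a complementary subspace. In the end $f$ factors through $\pi P'$, which is a sum of copies of $\cA_{j+1}$. This contradicts the choice of $j$.

So $g_j:N_j\to D_j$ is surjective, and $f$ is a split epimorphism. As $Z$ is indecomposable, $\el_m\cong\cA_j$. By Theorem \ref{thm.main}(4), $\el_{m+i}\cong\cA_{j-i}$ for all $i$.

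Consequently an equivalence $\Pnc(M')\equiv\Pnc(M)$ identifies $M'$ with some $\Hom(\cA_{j+1},\cA_j)=M^{j*}$. The converse holds because $\Snc(M^{j*})$ is $\Snc(M)$ with shifted indices.
\end{proof}

The remaining axioms of \cite[Section 4]{nyman}, apart from the seventh, now follow from (L1)--(L4). The third follows from admissibility, the fourth and fifth from (\ref{eq.universal}), the sixth from Lemma \ref{lem.ext}, and the eighth and ninth from Lemmas \ref{lem.omega} and \ref{lem.functors}. The seventh says that $H_{01}$ is 2-periodic, and it is not needed.

\subsection{Bundles over varieties}
Let $X$ and $Y$ be as in Theorem \ref{thm.varieties}. An $X$-$Y$ {\it sheaf bimodule} is a coherent sheaf $\cE$ on $X\times Y$ whose support is finite over both factors. It acts by $\cG\otimes\cE=\pr_{Y*}(\pr_X^*\cG\otimes_{\cO_{X\times Y}}\cE)$. It is {\it locally free} if $\pr_{X*}\cE$ and $\pr_{Y*}\cE$ are, and their ranks are its left and right ranks. We use three facts from \cite[Section 3.1]{vdb}.
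\begin{itemize}
\item The assignment $\cE\mapsto-\otimes\cE$ is fully faithful.
\item If $\pr_{X*}\cE$ is locally free, then so is $\pr_{Y*}\cE$.
\item If $\cE$ is locally free of ranks $(m,n)$, then both adjoints of $-\otimes\cE$ are given by locally free sheaf bimodules of ranks $(n,m)$. In particular, $-\otimes\cE$ is admissible.
\end{itemize}
The construction of the kernel in the next proof follows \cite[Lemma 3.1.1]{vdb} and \cite{ew}. The point is to show that it is finite.

\begin{lemma}\label{lem.kernel}
Every admissible functor $F:\Qcoh X\to\Qcoh Y$ is isomorphic to $-\otimes\cE$ for a locally free sheaf bimodule $\cE$.
\end{lemma}

\begin{proof}
The functor $F$ is exact and preserves direct sums. It preserves coherent sheaves, because its right adjoint preserves direct limits. Let $\iota:X\to\overline X\subset\PP^r$ be an open immersion into a projective scheme, and put $G=F\iota^*$. Then $G$ has the same three properties.

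For an affine open $u:U\to\overline X$, the Eilenberg--Watts theorem gives $Gu_*\cong-\otimes_{\cO(U)}G(u_*\cO_U)$. So the sheaves $G(u_*\cO_U)$ are flat over $\cO(U)$ and compatible with shrinking $U$. They glue to a quasi-coherent sheaf $\cE$ on $\overline X\times Y$ which is flat over $\overline X$. Applying $G$ to a finite affine \v{C}ech resolution of $\cG$, we find
\begin{equation}\label{eq.kernel}
G\cG\cong\pr_{Y*}(\pr_{\overline X}^*\cG\otimes\cE),\qquad R^s\pr_{Y*}(\pr_{\overline X}^*\cG\otimes\cE)=0\quad(s>0).
\end{equation}
Over an affine open $V\subset Y$, the sheaf $\cE$ is associated to the graded module $\bigoplus_{a\geq0}H^0(V,G(\cO(a)))$. This module is finitely generated, because $G(\cO)$ is coherent and $G$ preserves the surjections $\cO(a)^{r+1}\to\cO(a+1)$. So $\cE$ is coherent.

Let $d$ be the largest dimension of a fiber of $\Supp\cE\to Y$, attained over a closed point $y$. Then $R^d\pr_{Y*}$ is right exact on coherent sheaves supported on $\Supp\cE$. If $d>0$, (\ref{eq.kernel}) therefore gives $H^d(\cE|_{\overline X\times y}(a))=0$ for all $a$. This is false for $a\ll0$, as $\cE|_{\overline X\times y}$ has $d$-dimensional support. So $\Supp\cE$ is finite over $Y$. Since $G$ kills the skyscraper sheaf $k(x)$ of each closed point $x\notin X$, the support lies in $X\times Y$. Hence $F\cong G\iota_*\cong-\otimes\cE$.

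In the same way, $F_1$ is given by a coherent sheaf $\cE'$ on $X\times Y$ whose support is finite over $X$. For closed points $x\in X$ and $y\in Y$, adjunction gives an isomorphism of $k(x)\otimes_kk(y)$-modules
$$\Hom(Fk(x),k(y))\cong\Hom(k(x),F_1k(y)).$$
The left side is the $k(y)$-dual of $\cE|_{x\times y}$, and the right side consists of sections of $\cE'|_{X\times y}$. So every closed point of $\Supp\cE$ lies in $\Supp\cE'$, and $\Supp\cE$ is finite over $X$. By flatness $\pr_{X*}\cE$ is locally free, and hence $\cE$ is a locally free sheaf bimodule.
\end{proof}

For ranks $(2,2)$, the exactness of the Euler sequences is proved in \cite{vdb}. Theorem \ref{thm.euler} reduces the general case to an inequality.

\begin{lemma}\label{lem.ranks}
If $\cE$ is locally free of ranks $(m,n)$, then $-\otimes\cE$ is nondegenerate if and only if $mn\geq4$.
\end{lemma}

\begin{proof}
On sheaves of finite length, $F_j$ multiplies $\dim_kH^0$ by the left rank $d_j$ of $\cE^{j*}$, and $d_jd_{j+1}=mn$. For a closed point $x$, put $c_j=\dim_kH^0((P_ik(x))_j)$. Then $c_{i-1}=0<c_i$, and
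$$c_{j+1}\geq d_jc_j-c_{j-1}\qquad(j\geq i),$$
with equality in the nondegenerate case. If equality holds and $mn=0,1,2$ or $3$, then $c_{i+1}$, $c_{i+2}$, $c_{i+3}$ or $c_{i+5}$ vanishes, respectively. So nondegeneracy forces $mn\geq4$.

Suppose $mn\geq4$. If $c_j>0$ and $d_jc_j\geq2c_{j-1}$, then $c_{j+1}\geq d_jc_j/2>0$, and so $d_{j+1}c_{j+1}\geq2c_j$. By induction $c_j>0$ for all $j\geq i$. Hence the direct image $\mathcal{B}$ of $\Snc(\cE)_{ij}$ on the first factor is a coherent sheaf with full support.

Both projections are finite on the support of $\Snc(\cE)_{ij}$, so $(P_i\cG)_j=0$ implies $\cG\otimes_{\cO}\mathcal{B}=0$. Over an affine open $U$ this gives
$$\Hom_{\cO(U)}\bigl(\mathcal{B}(U),\Hom_k(\cG(U),k)\bigr)=0.$$
But $\mathcal{B}(U)$ has a nonzero map to $\cO(U)/\mathfrak{p}$ for every prime $\mathfrak{p}$. So $\Hom_k(\cG(U),k)$ has no associated primes, and $\cG=0$.
\end{proof}

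\begin{proof}[Proof of Theorem \ref{thm.varieties}]
Part (1) follows from Theorem \ref{thm.main} and Lemmas \ref{lem.kernel} and \ref{lem.ranks}. An equivalence $\Qcoh Y\to\Qcoh Y'$ and its inverse are admissible, so by Lemma \ref{lem.kernel} it is given by an invertible sheaf bimodule. Part (2) now follows from Corollary \ref{cor.overbase}.
\end{proof}

\subsection{Sharpness}\label{sec.sharp}

\begin{example}
No condition in Theorem \ref{thm.lines}(2) can be omitted. A nonzero line is not semisimple, since (L2) prevents the sequences in (L3) from splitting. Its Grothendieck group is generated by two elements, by (L3) and the resolutions $B_n(N)$ for $n\gg0$. So, for $k$ algebraically closed, none of the categories below is a line. Each sequence satisfies all the conditions except the one listed.
\begin{center}
\begin{tabular}{lll}
condition omitted & $\sC$ & $\el_i$\\ \hline
(L1) & $\coh(\PP^1\sqcup\PP^1)$ & $\cO(i)$\\
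$\Hom$ in (L2) & $\coh(\operatorname{Spec}k)$ & $k$\\
$\Ext^1$ in (L2) & $\coh E$, for an elliptic curve $(E,o)$ & $\cO(2i\cdot o)$\\
(L3) & $\coh\PP^2$ & $\cO(i)$\\
(L4) & $\coh(\PP^1\times\PP^1)$ & $\cO(i,0)$
\end{tabular}
\end{center}
\end{example}

\begin{example}
Over division rings, nondegeneracy excludes only the zero category. Over a general base it cannot be dropped, because {\it every} Grothendieck category $\mathsf{A}$ is equivalent to $\Proj F$ for some admissible $F$. A nonzero semisimple $\mathsf{A}$, however, has no generating relative helix.

To construct $F$, let $\sX_0=\sX_1$ be the category of cochain complexes over $\mathsf{A}$. Let $\operatorname{ev}_a$ take the term of degree $a$, and let $C_aV$ be the complex $V=V$ in degrees $a$ and $a+1$. Then $\operatorname{ev}_a$ has left adjoint $C_a$ and right adjoint $C_{a-1}$. With $a_i=-\lfloor i/2\rfloor$, the functors $F_i=C_{a_{i+1}}\operatorname{ev}_{a_i}$ form a chain of adjoints. A module is a sequence of complexes $(N_i,d)$ with maps $m_i:N_i^{a_i}\to N_{i+1}^{a_{i+1}}$ such that $d\,m_{i+1}m_i=0=m_{i+1}m_i\,d$.

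The exact functor $cN=\varinjlim(N_i^{a_i},m_i)$ kills torsion modules. Conversely, suppose $cN=0$. In $N/\tau N$ all $\delta_i$, and hence all $m_i$, are monomorphisms. So the terms of degree $a_i$ vanish there, all $\delta_i$ are zero, and $N=\tau N$.

Let $sV$ be the module whose $i$th component is $V$ in degree $a_i$, with all $m_i$ the identity. Then $cs=\operatorname{id}$. Given $N$, the terms of degree $\geq a_i$ in the $N_i$ form a submodule $N'$. The natural maps $N\leftarrow N'\to scN$ become invertible under $c$, and hence in $\Proj F$. So $c$ induces an equivalence $\Proj F\equiv\mathsf{A}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{beilinson} A. A. Beilinson, {\it Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. {\bf 12} (1978), 214--216.

\bibitem{bp} A. I. Bondal and A. E. Polishchuk, {\it Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. {\bf 42} (1994), 219--260.

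\bibitem{cnmori} D. Chan and A. Nyman, {\it Non-commutative Mori contractions and $\PP^1$-bundles}, Adv. Math. {\bf 245} (2013), 327--381.

\bibitem{cnrep} D. Chan and A. Nyman, {\it A representation theoretic study of noncommutative symmetric algebras}, arXiv:1710.05868.

\bibitem{cnmor} D. Chan and A. Nyman, {\it Morphisms to noncommutative projective lines}, arXiv:1912.02921.

\bibitem{ce} K. Coulembier and P. Etingof, {\it $N$-spherical functors and tensor categories}, arXiv:2312.03972.

\bibitem{dks} T. Dyckerhoff, M. Kapranov and V. Schechtman, {\it $N$-spherical functors and categorification of Euler's continuants}, arXiv:2306.13350.

\bibitem{gabriel} P. Gabriel, {\it Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France {\bf 90} (1962), 323--448.

\bibitem{mn} I. Mori and A. Nyman, {\it A categorical characterization of quantum projective $\ZZ$-spaces}, arXiv:2307.15253.

\bibitem{mu} I. Mori and K. Ueyama, {\it A categorical characterization of quantum projective spaces}, J. Noncommut. Geom. {\bf 15} (2021), 489--529.

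\bibitem{ew} A. Nyman, {\it The Eilenberg--Watts theorem over schemes}, J. Pure Appl. Algebra {\bf 214} (2010), 1922--1954.

\bibitem{arith} A. Nyman, {\it The geometry of arithmetic noncommutative projective lines}, arXiv:1308.5185.

\bibitem{witt} A. Nyman, {\it Witt's theorem for noncommutative conic curves}, arXiv:1503.04341.

\bibitem{nyman} A. Nyman, {\it An abstract characterization of noncommutative projective lines}, J. Noncommut. Geom. {\bf 13} (2019), 517--552; arXiv:1704.04544.

\bibitem{polish} A. Polishchuk, {\it Noncommutative proj and coherent algebras}, Math. Res. Lett. {\bf 12} (2005), 63--74.

\bibitem{rains} E. M. Rains, {\it The birational geometry of noncommutative surfaces}, arXiv:1907.11301.

\bibitem{vdb} M. Van den Bergh, {\it Non-commutative $\PP^1$-bundles over commutative schemes}, Trans. Amer. Math. Soc. {\bf 364} (2012), 6279--6313; arXiv:math/0102005.

\end{thebibliography}

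\end{document}
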